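\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\renewcommand\S{{\mathcal S}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Random higher Lie characters]{A short proof that random higher Lie characters tend to be regular}
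\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric group, higher Lie characters, Thrall's problem, Young symmetrizer, virtual permutations}

\begin{document}

\begin{abstract}
Adin, Roichman and Tsilevich proved that a random higher Lie character of $\S_n$ is, in probability, asymptotically proportional to the regular character. We give a two-page proof from textbook representation theory. It shows that the expected relative error is $O(n^{-1/2})$, which is best possible for balanced test diagrams. The same argument gives their theorem on rectangular diagrams and proves their conjecture on virtual permutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Thrall's problem}

To each partition $\la\vdash n$ corresponds a higher Lie character $\psi^\la$ of the symmetric group $\S_n$. It is induced from a linear character of the centralizer of a permutation of cycle type $\la$. The problem of decomposing $\psi^\la$ into irreducible characters $\chi^\nu$ goes back to Thrall~\cite{Thrall}. Adin, Roichman and Tsilevich~\cite{ART} found that it has a simple asymptotic answer: for most $\la$ and $\nu$, the multiplicity of $\chi^\nu$ in $\psi^\la$ is close to $f^\nu/z_\la$, where $f^\nu=\chi^\nu(\id)$ and $z_\la$ is the order of the centralizer. Our purpose is to give a short proof of their theorem.

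\subsection{Comparison with the regular character}

Define the relative error $R(\la,\nu)$ by
\[
  \langle\psi^\la,\chi^\nu\rangle=\frac{f^\nu}{z_\la}\bigl(1+R(\la,\nu)\bigr).
\]
If $\psi^\la$ were a scalar multiple of the regular character, then $R(\la,\nu)$ would vanish for all~$\nu$.

\begin{definition}[\cite{ART}]
Let $\la^{(n)}\vdash n$. The sequence $\psi^{\la^{(n)}}$ \emph{tends to be regular} if $R(\la^{(n)},\nu^{(n)})\to0$ for Plancherel-almost every sequence of diagrams $\nu^{(n)}\vdash n$. If the $\la^{(n)}$ are random and the convergence is in probability, it \emph{tends in probability to be regular}.
\end{definition}

As in~\cite{ART}, we allow a wider class of test diagrams. For $D\ge1$, call $\nu\vdash n$ \emph{$D$-balanced} if it has at most $D\sqrt n$ rows and at most $D\sqrt n$ columns. A sequence is \emph{balanced} if all its terms are $D$-balanced for a single $D$. Plancherel-almost every sequence is balanced; see Subsection~\ref{sec:Plancherel}. For $\la\vdash n$ put
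\[
  R_D(\la):=\max\{|R(\la,\nu)| : \nu\vdash n \text{ is $D$-balanced}\},
\]
an empty maximum being $0$.

\subsection{Earlier work}

The proof in~\cite{ART} starts with one-row diagrams, where it uses theorems of Kra\'skiewicz and Weyman~\cite{KW} and of Swanson~\cite{Swanson}. It passes to diagrams with long distinct rows through Littlewood--Richardson expansions, and then attaches the short rows by a gluing lemma. The last two steps rest on estimates of Dousse and F\'eray~\cite{DF} for skew tableaux. We use none of these steps or results.

Instead, we write $R(\la,\nu)$ as a sum of character ratios over the centralizer, and average over the permutation. Isolating the identity term in such a sum is a standard idea. It is used in~\cite{Swanson} for one row, and in the last step of the proof of~\cite[Theorem~4.1]{ART}. After averaging, each conjugacy class is counted exactly once, so the problem becomes that of bounding a row sum of the character table, in absolute values. Row sums are the multiplicities in the conjugacy character, whose asymptotics were studied by Adin and Frumkin~\cite{AF} and by Roichman~\cite{R97}. See also~\cite{Yang} for partial row sums.

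The character estimate that we need, Proposition~\ref{prop:ratio}, is not new as a statement. It follows by combining the bounds of Roichman~\cite{R96} and of F\'eray and \'Sniady~\cite{FS}, and also from Teyssier's recent proof of the Moore--Russell conjecture~\cite{Teyssier}. It is, however, much easier than these theorems, and we prove it in full. The passage from Young symmetrizers to factorizations of a permutation is taken from~\cite[Section~2.1]{FS}. We replace the rest of the analysis there by one application of the inequality of arithmetic and geometric means, and treat permutations of large support by orthogonality.

\subsection{Main results}

Write $\la(\si)$ for the cycle type of a permutation $\si$.

\begin{theorem}\label{thm:main}
For every $D\ge1$ there is a constant $C$ such that, for all $n$ and for $\si_n$ uniformly distributed in $\S_n$,
\[
  \EE\,R_D(\la(\si_n))\le\frac{C}{\sqrt n}.
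\]
In particular, $\psi^{\la(\si_n)}$ tends in probability to be regular.
\end{theorem}

The last assertion is the main theorem of~\cite{ART} (Theorem~1.7 there). The inequality implies all its quantitative versions in~\cite[Section~7]{ART}; see Corollary~\ref{cor:tail} and the discussion following it.

The other main result of~\cite{ART} concerns rectangles $(m^k)$ with $m\to\infty$ and $k=o(m)$. It is a special case of the next theorem.

\begin{theorem}\label{thm:deterministic}
Suppose that each $i$ occurs at most $2^i$ times as a part of $\la\vdash n$, and let $m$ be the smallest part of $\la$. Then
\[
  R_D(\la)=O\bigl(m2^{-m}n^{-1/2}\bigr),
\]
with an implied constant depending only on $D$.
\end{theorem}

We also prove almost sure convergence along a random virtual permutation, which is \cite[Conjecture~8.2]{ART}; see Theorem~\ref{thm:virtual}.

Section~\ref{sec:prelim} lists the classical facts that we use, and Section~\ref{sec:ratios} contains the character estimate. Theorems~\ref{thm:deterministic} and~\ref{thm:main} are deduced from it, independently of each other, in Sections~\ref{sec:rect} and~\ref{sec:random}. Sections~\ref{sec:variations} and~\ref{sec:questions} are devoted to variations and to a remaining question.

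\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $g\in\S_n$, let $Z(g)$ be its centralizer and $s(g)$ the size of its support, that is, the number of points that it moves. Thus $s(g)\ge2$ for $g\ne\id$. Let $c(a)$ be the number of cycles of a permutation $a$, including fixed points. We use the identity~\cite[Proposition~1.3.7]{EC1}
\begin{equation}\label{eq:cycles}
  \sum_{a\in\S_s}x^{c(a)}=x(x+1)\cdots(x+s-1)
\end{equation}
and the inequalities
\begin{equation}\label{eq:falling}
  n(n-1)\cdots(n-s+1)\ge(n!)^{s/n}\ge(n/e)^s\qquad(1\le s\le n).
\end{equation}

\subsection{Characters induced from centralizers}

Let $\si$ have cycle type $\la=(1^{m_1}2^{m_2}\cdots)$. Then $Z(\si)\cong\prod_i\mathbb Z_i\wr\S_{m_i}$, and by definition $\psi^\la=\Ind_{Z(\si)}^{\S_n}\theta$. Here $\theta$ is the linear character that restricts to a fixed primitive character on each copy of $\mathbb Z_i$, and is trivial on each $\S_{m_i}$. By Frobenius reciprocity, $\langle\psi^\la,\chi^\nu\rangle=z_\la^{-1}\sum_{g\in Z(\si)}\theta(g)\chi^\nu(g)$. The term $g=\id$ contributes $f^\nu/z_\la$, so
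\begin{equation}\label{eq:reciprocity}
  R(\la,\nu)=\sum_{\id\ne g\in Z(\si)}\theta(g)\,\frac{\chi^\nu(g)}{f^\nu}.
\end{equation}

\subsection{Plancherel-typical diagrams}\label{sec:Plancherel}

Under the Plancherel measure, $\nu^{(n)}$ equals a given $\nu\vdash n$ with probability $(f^\nu)^2/n!$. We recall the classical reason why almost every sequence is balanced. By the Robinson--Schensted correspondence, the first row and the first column of $\nu^{(n)}$ are each distributed as the length of a longest increasing subsequence of a uniform permutation. This length is at least $k$ with probability at most $\binom nk/k!\le(e^2n/k^2)^k$. For $k=\lceil3\sqrt n\rceil$ these bounds are summable in $n$, and the Borel--Cantelli lemma applies.

\subsection{Young symmetrizers}

Fix $\nu\vdash n$ and identify $\{1,\dots,n\}$ with the set of its cells. Let $P$ and $Q$ be the subgroups of $\S_n$ that preserve every row and every column, respectively, and let
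\[
  y=\sum_{p\in P,\ q\in Q}\sgn(q)\,pq=\sum_{w\in\S_n}y(w)\,w .
\]
Since $P\cap Q=\{\id\}$, the coefficient $y(w)$ is $\pm1$ for $w\in PQ$ and $0$ otherwise. The element $(f^\nu/n!)\,y$ is an idempotent, and the left ideal that it generates affords $\chi^\nu$; see \cite[Theorem~4.3 and Lemma~4.26]{FH}. Hence the operator $u\mapsto(f^\nu/n!)\,g^{-1}uy$ on $\CC[\S_n]$ has trace $\chi^\nu(g^{-1})=\chi^\nu(g)$. Computing this trace in the basis of permutations gives $\chi^\nu(g)=(f^\nu/n!)\sum_{h\in\S_n}y(hgh^{-1})$. Therefore, for $h$ uniformly distributed in $\S_n$,
\begin{equation}\label{eq:young}
  \frac{|\chi^\nu(g)|}{f^\nu}\le\Prob\,(hgh^{-1}\in PQ).
\end{equation}

\section{A character estimate}\label{sec:ratios}

We begin with two bounds, one for permutations of small support and one for permutations of large support.

\begin{lemma}\label{lem:two}
Let $\nu\vdash n$ be $D$-balanced, let $g\in\S_n$ have $s=s(g)\ge2$, and put $K=6D^2$. Then
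\[
  {\rm(a)}\quad\frac{|\chi^\nu(g)|}{f^\nu}\le K^s\Bigl(\frac sn\Bigr)^{s/4},
  \qquad\qquad
  {\rm(b)}\quad\frac{|\chi^\nu(g)|}{f^\nu}\le K^n\,n^{-s/4}.
\]
\end{lemma}

\begin{proof}
Put $L=D\sqrt n$, and let $X$ be the support of $g$.

(a) Suppose that $hgh^{-1}=pq$ with $p\in P$ and $q\in Q$. If $pq$ fixes a cell $u$, then $q(u)=p^{-1}(u)$ lies in both the column and the row of $u$, so $p$ and $q$ both fix $u$. Hence $a=h^{-1}ph$ and $b=h^{-1}qh$ fix every point outside $X$, and $g=ab$ is a factorization in $\Sym(X)$. From now on, cycles of $a$ and $b$ are counted on $X$.

The map $h$ sends each cycle of $a$ into a single row, and each cycle of $b$ into a single column. These rows and columns determine $h|_X$. So a given pair $(a,b)$ allows at most $L^{c(a)+c(b)}$ restrictions $h|_X$. For uniform $h$, the restriction $h|_X$ is uniform among $n(n-1)\cdots(n-s+1)$ injections. By~\eqref{eq:young} and~\eqref{eq:falling},
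\begin{equation}\label{eq:factorizations}
  \frac{|\chi^\nu(g)|}{f^\nu}\le\Bigl(\frac en\Bigr)^s\sum_{\substack{a,b\in\Sym(X)\\ ab=g}}L^{c(a)+c(b)}.
\end{equation}

No point of $X$ is fixed by both $a$ and $b$, so together they have $t\le s$ fixed points. Thus $c(a)+c(b)\le t+(2s-t)/2\le3s/2$. Since $L^2\ge s$, we get
\[
  L^{c(a)+c(b)}
  \le\Bigl(\frac{L^2}{s}\Bigr)^{3s/4}\sqrt{s^{c(a)}s^{c(b)}}
  \le\Bigl(\frac{L^2}{s}\Bigr)^{3s/4}\,\frac{s^{c(a)}+s^{c(b)}}2 .
\]
In~\eqref{eq:factorizations} each of $a$ and $b$ runs once over $\Sym(X)$, and $\sum_as^{c(a)}\le(2s)^s$ by~\eqref{eq:cycles}. Therefore
\[
  \frac{|\chi^\nu(g)|}{f^\nu}
  \le\Bigl(\frac en\Bigr)^s\Bigl(\frac{D^2n}{s}\Bigr)^{3s/4}(2s)^s
  =\bigl(2eD^{3/2}\bigr)^s\Bigl(\frac sn\Bigr)^{s/4}
  \le K^s\Bigl(\frac sn\Bigr)^{s/4}.
\]

(b) The permutation $g\in\S_n$ has at most $n-s/2$ cycles, and an element of $Z(g)$ is determined by the image of one point from each of them. By column orthogonality, $|\chi^\nu(g)|^2\le|Z(g)|\le n^{n-s/2}$. All hook lengths of $\nu$ are at most $2L$, so the hook length formula gives $f^\nu\ge(n/e)^n(2L)^{-n}\ge K^{-n}n^{n/2}$. These two inequalities give~(b).
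\end{proof}

\begin{proposition}\label{prop:ratio}
For every $D\ge1$ there is a constant $C$ such that, for all $n$, all $D$-balanced $\nu\vdash n$ and all $\id\ne g\in\S_n$,
\[
  \frac{|\chi^\nu(g)|}{f^\nu}\le\frac{C}{\sqrt n}\,4^{-s(g)}.
\]
\end{proposition}

\begin{proof}
Let $s=s(g)$ and $\delta=(8K)^{-4}$. If $s\le\delta n$, then $K(s/n)^{1/4}\le1/8$. Apply this to all but two of the $s$ factors in Lemma~\ref{lem:two}(a). Since $\sqrt s\le2^s$, the ratio is at most
\[
  K^2\sqrt{s/n}\;8^{2-s}\le64K^2\,n^{-1/2}\,4^{-s}.
\]
If $s>\delta n$, then by Lemma~\ref{lem:two}(b) the ratio multiplied by $\sqrt n\,4^s$ is at most $\sqrt n\,(4Kn^{-\delta/4})^n$. This sequence tends to $0$, so it is bounded by a constant depending only on $D$.
\end{proof}

From now on $C$ denotes this constant. Proposition~\ref{prop:ratio} and~\eqref{eq:reciprocity} give a bound that involves no characters.

\begin{corollary}\label{cor:weight}
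For every $\si\in\S_n$,
\[
  R_D(\la(\si))\le\frac{C}{\sqrt n}\,W(\si),
  \qquad\text{where}\quad
  W(\si):=\sum_{\id\ne g\in Z(\si)}4^{-s(g)}.
\]
\end{corollary}

\section{Rectangles and diagrams with distinct rows}\label{sec:rect}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Let $\si$ have cycle type $\la=(1^{m_1}2^{m_2}\cdots)$, and let $g$ belong to the factor $\mathbb Z_i\wr\S_{m_i}$ of $Z(\si)$. The support of $g$ is $\si$-invariant, so it is a union of $j$ cycles of $\si$ of length $i$, for some $j\ge0$. To specify $g$ we choose these cycles, a permutation of them, and a rotation of each. For a given $j$, the number of such $g$ is therefore at most
\begin{equation}\label{eq:count}
  \binom{m_i}{j}\,j!\,i^j\le(im_i)^j .
\end{equation}
We have $im_i4^{-i}\le i2^{-i}\le1/2$, and $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$. Hence
\[
  1+W(\si)\le\prod_{i\ge m}\sum_{j\ge0}(i2^{-i})^j
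  \le\exp\Bigl(2\sum_{i\ge m}i2^{-i}\Bigr)
  =\exp\bigl(4(m+1)2^{-m}\bigr).
\]
Thus $W(\si)=O(m2^{-m})$, and Corollary~\ref{cor:weight} completes the proof.
\end{proof}

The hypothesis holds for every rectangle $(m^k)$ with $k\le2^m$, and for every diagram with distinct rows. This recovers \cite[Theorems~4.1 and~5.1]{ART} under weaker assumptions.

\section{A random higher Lie character}\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ lies in a conjugacy class $\mathcal C$ of $\S_n$, then
\begin{equation}\label{eq:commute}
  \Prob\,(g\in Z(\si_n))=\Prob\,(\si_n\in Z(g))=\frac1{|\mathcal C|}.
\end{equation}
So each class of permutations moving $s\ge2$ points contributes exactly $4^{-s}$ to $\EE\,W(\si_n)$. Such a class is determined by a partition of $s$, so there are at most $2^s$ of them. Hence
\[
  \EE\,W(\si_n)\le\sum_{s\ge2}2^s4^{-s}<1,
\]
and Corollary~\ref{cor:weight} gives $\EE\,R_D(\la(\si_n))\le C/\sqrt n$. The last assertion of the theorem follows from Markov's inequality and Subsection~\ref{sec:Plancherel}.
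\end{proof}

Explicitly, Markov's inequality gives the following.

\begin{corollary}\label{cor:tail}
Let $(\nu^{(n)})$ be a sequence of $D$-balanced diagrams, and put $R_n=R(\la(\si_n),\nu^{(n)})$. Then, for all $n$ and all $t>0$,
\[
  \Prob\,\bigl(|R_n|>Ct/\sqrt n\bigr)\le1/t .
\]
\end{corollary}

The strongest form of the theorem in~\cite{ART} is Theorem~7.3. It concerns positive functions $u(n)$ and $v(n)$, subject to conditions which force both to tend to infinity. It states that, for any $r>0$, a suitable constant $C$ and all large $n$,
\[
  \Prob\left(|R_n|>C\Bigl(u(n/2)^{-r}+\frac{u(n)^2v(n)^2}{\sqrt n}\Bigr)\right)<\frac{3\ln n}{v(n)} .
\]
This follows from Corollary~\ref{cor:tail} with $t=u(n)^2v(n)^2$. Other choices of $t$ give, for every $\ve>0$,
\[
  \Prob\,(|R_n|>n^{-1/2+\ve})\le Cn^{-\ve},
  \qquad
  \Prob\,(|R_n|>1/\ln n)\le C\,n^{-1/2}\ln n,
\]
which improve both parts of \cite[Corollary~7.6]{ART}.

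\begin{remark}
The order $n^{-1/2}$ in Theorem~\ref{thm:main} cannot be improved. For $s(g)\ge3$, keeping three factors instead of two in the proof of Proposition~\ref{prop:ratio} gives the bound $O(n^{-3/4}4^{-s(g)})$. Such $g$ therefore contribute $O(n^{-3/4})$ to~\eqref{eq:reciprocity} in mean absolute value. With probability tending to $e^{-3/2}/2$, the permutation $\si_n$ has no fixed point and exactly one $2$-cycle, and then $Z(\si_n)$ contains exactly one transposition. Let $\nu$ be the rectangle with $k$ rows and $2k$ columns. Its character ratio at a transposition is $\bigl(\sum_i\nu_i^2-\sum_i(\nu_i')^2\bigr)/(n(n-1))=k/(n-1)$; see \cite[Example~3]{FS}. Hence $\EE\,|R(\la(\si_n),\nu)|$ is of order exactly $n^{-1/2}$ as $n=2k^2\to\infty$.
\end{remark}

\section{Variations}\label{sec:variations}

\subsection{Almost sure convergence}

A \emph{virtual permutation}~\cite{KOV} is a sequence $(\si_n)$, with $\si_n\in\S_n$, in which $\si_n$ is obtained from $\si_{n+1}$ by removing $n+1$ from its cycle. Under the Haar measure on such sequences, every $\si_n$ is uniformly distributed. The following theorem implies \cite[Conjecture~8.2]{ART}.

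\begin{theorem}\label{thm:virtual}
For almost every virtual permutation $(\si_n)$ and for every $D\ge1$,
\[
  R_D(\la(\si_n))=O\bigl(n^{-1/2}\ln^2n\bigr)\quad\text{as}\quad n\to\infty.
\]
\end{theorem}

\begin{proof}
Let $V_m$ be the sum of $4^{-s(g)}$ over all $g\in Z(\si_m)$ that move the point $m$. In a class of permutations in $\S_m$ moving $s$ points, the proportion that move $m$ is $s/m$. By~\eqref{eq:commute},
\[
  \EE\,V_m\le\sum_{s\ge2}\frac sm\,2^s4^{-s}\le\frac2m .
\]
Hence $T:=\sum_{m\ge2}V_m/\ln^2m$ has finite mean, and is almost surely finite.

Let $\id\ne g\in Z(\si_n)$, and let $m$ be the largest point moved by $g$, so that $g\in\S_m$. Removing $n,n-1,\dots,m+1$ from their cycles commutes with conjugation by $\S_m$, so $g\in Z(\si_m)$. Therefore
\[
  W(\si_n)\le V_2+\dots+V_n\le T\ln^2n ,
\]
and Corollary~\ref{cor:weight} applies.
\end{proof}

\subsection{Other characters of centralizers}

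The only property of $\theta$ used in Corollary~\ref{cor:weight} is that $|\theta(g)|\le\theta(\id)=1$. So Theorems~\ref{thm:main}, \ref{thm:deterministic} and~\ref{thm:virtual} hold, with the same constants, for characters induced from arbitrary linear characters of centralizers. This includes the character of the conjugation action of $\S_n$ on a conjugacy class, and the other characters considered in \cite[Theorem~8.3]{ART}.

\section{A further question}\label{sec:questions}

Sharper character bounds can be substituted into~\eqref{eq:reciprocity}. By \cite[Theorem~1.2]{Teyssier}, every $D$-balanced $\nu\vdash n$ satisfies $|\chi^\nu(g)|/f^\nu\le(20D^2/\sqrt n)^{n-c(g)}$. For large $n$ this is at most $x^{s(g)}$, where $x=\sqrt{20}\,Dn^{-1/4}$. Then~\eqref{eq:count} gives $R_D((m^k))\le\sum_{j\ge1}(nx^m)^j$ for $n=mk$, which is $O(n^{-1/4})$ whenever $m\ge5$. On the other hand, $\psi^{(2^k)}$ does not tend to be regular \cite[Proposition~9.1]{ART}. These arguments leave two widths undecided.

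\begin{problem}
Do $\psi^{(3^k)}$ and $\psi^{(4^k)}$ tend to be regular as $k\to\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AF} R.\,M.~Adin and A.~Frumkin, \emph{The conjugacy character of $S_n$ tends to be regular}, Israel J. Math. \textbf{59} (1987), 234--240.

\bibitem{ART} R.\,M.~Adin, Y.~Roichman and N.~Tsilevich, \emph{Asymptotics of higher Lie characters}, arXiv:2509.12904, version of September 2025.

\bibitem{DF} J.~Dousse and V.~F\'eray, \emph{Asymptotics for skew standard Young tableaux via bounds for characters}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4189--4203.

\bibitem{FS} V.~F\'eray and P.~\'Sniady, \emph{Asymptotics of characters of symmetric groups related to Stanley character formula}, Ann. of Math. \textbf{173} (2011), 887--906; arXiv:math/0701051.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, New York, 1991.

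\bibitem{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642.

\bibitem{KW} W.~Kra\'skiewicz and J.~Weyman, \emph{Algebra of coinvariants and the action of a Coxeter element}, Bayreuth. Math. Schr. \textbf{63} (2001), 265--284.

\bibitem{R96} Y.~Roichman, \emph{Upper bound on the characters of the symmetric groups}, Invent. Math. \textbf{125} (1996), 451--485.

\bibitem{R97} Y.~Roichman, \emph{Decomposition of the conjugacy representation of the symmetric groups}, Israel J. Math. \textbf{97} (1997), 305--316.

\bibitem{EC1} R.\,P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge University Press, 2012.

\bibitem{Swanson} J.\,P.~Swanson, \emph{On the existence of tableaux with given modular major index}, Algebr. Comb. \textbf{1} (2018), 3--21.

\bibitem{Teyssier} L.~Teyssier, \emph{River ribbon tableaux and symmetric group characters}, arXiv:2610.18239 (2026).

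\bibitem{Thrall} R.\,M.~Thrall, \emph{On symmetrized Kronecker powers and the structure of the free Lie ring}, Amer. J. Math. \textbf{64} (1942), 371--388.

\bibitem{Yang} L.~Yang, \emph{An asymptotic form of Sundaram's conjecture}, arXiv:2612.28218 (2026).

\end{thebibliography}

\end{document}
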